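\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\MSO}{\mathrm{M}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Sharp spectral conditions in the Alexandrov--Fenchel inequality]{Sharp Spectral Conditions for Hyperbolicity in the Alexandrov--Fenchel Inequality}
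\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp bounds on the Hessian eigenvalues of a nonconvex function, relative to a reference body, under which the function may enter the Alexandrov--Fenchel inequality. They come from a characterization of the matrices that satisfy the corresponding mixed discriminant inequality. When the reference body is the Euclidean ball, we obtain the optimal constant in the balancing condition of Brauner and Ortega-Moreno. In particular, a monotone functional of an area measure need not be log-concave, which answers a question of Colesanti, Hug, and Saor\'in-G\'omez in the negative. We also prove the Brunn--Minkowski type inequalities for means of hyperplane sections, the remaining case of a question of Schuster.
\end{abstract}

\maketitle

\section{Introduction}

The volume of a Minkowski combination of convex bodies in $\R^n$ is a polynomial in the coefficients, and its polarization is the \emph{mixed volume} $\V$. We write $\K^n$ for the set of convex bodies, $h_K$ for the support function of $K$, $\BB$ for the Euclidean unit ball, and $K^{[i]}$ for $i$ copies of $K$. Our general reference is \cite{Schneider}. The central result on mixed volumes is the Alexandrov--Fenchel inequality
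\[
\V(K,L,M_1,\ldots,M_{n-2})^2\geq \V(K,K,M_1,\ldots,M_{n-2})\,\V(L,L,M_1,\ldots,M_{n-2}).
\]
Mixed volumes extend linearly to differences of support functions, in particular to $C^2(\S^{n-1})$. In these terms, the inequality says that a certain quadratic form has only one positive direction. This is how it was proved by Hilbert \cite{Hilbert} for $n=3$, by Alexandrov \cite{Alexandrov}, and by Shenfeld and van Handel \cite{SvH}.

It is natural to ask how much convexity this requires. Guan, Ma, Trudinger, and Zhu \cite{GMTZ} treated functions whose Hessians lie in a G\r{a}rding cone, and Xiao \cite{Xiao} proved a K\"ahler analogue; see \cite{RSW} for an extension of a different kind. Our starting point is a recent theorem of Brauner and Ortega-Moreno \cite{BO}. For $\zeta\in C^2(\S^{n-1})$, let $D^2\zeta(u)$ be the Hessian of its one-homogeneous extension, viewed as an endomorphism of $u^\perp$. A symmetric matrix with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots\leq\lambda_{\max}$ is \emph{spectrally $k$-positive} if $\lambda_1+\cdots+\lambda_k\geq0$, and \emph{spectrally $k$-balanced} if $\lambda_1+\cdots+\lambda_{k+1}\geq\lambda_{\max}$. Throughout, we put
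\[
k=n-j .
\]
Consider the inequality
\begin{equation}\label{eq:AF}
\V(K,L,\bm M,\zeta,N^{[k-1]})^2\geq \V(K,K,\bm M,\zeta,N^{[k-1]})\,\V(L,L,\bm M,\zeta,N^{[k-1]}).
\end{equation}
We say that it \emph{holds} for $(\zeta,N)$ if it is true for all $K,L\in\K^n$ and all tuples $\bm M=(M_1,\ldots,M_{j-2})$ of convex bodies. By \cite[Theorem~1]{BO}, it holds for $(\zeta,\BB)$ if $j>2$ and $D^2\zeta(u)$ is positive semidefinite or spectrally $k$-balanced at each point. That paper leaves open whether spectral $k$-positivity is enough, and it attributes the exclusion of $j=2$ to the method of proof. We show that spectral positivity is not enough, that the statement is false for $j=2$ when $n\geq4$, and that the correct condition is the following.

Let $Z$ be a symmetric matrix of size at least $k+2$, and put $\sigma=\lambda_1+\cdots+\lambda_{k+1}$. We call $Z$ \emph{spectrally $k$-admissible} if it is spectrally $k$-positive and either $\lambda_{\max}\leq\sigma$ or
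\begin{equation}\label{eq:adm}
(\lambda_{\max}-\sigma)\sum_{i=1}^{k+1}\frac{\lambda_i^2}{\lambda_{\max}+\sigma-2\lambda_i}\leq\sigma^2 .
\end{equation}
Positive semidefinite and spectrally $k$-balanced matrices are admissible, and so are many others. For example, $\diag(-1,2,2,b)$ is $2$-admissible for every $b\geq2$, while it is $2$-balanced only up to $b=3$.

Let $N$ be a body of class $C^2_+$ with the origin in its interior, and write $H=D^2h_N(u)$. We measure $\zeta$ against $N$ by the matrix
\[
Z_{\zeta,N}(u)=
\begin{cases}
H^{-1/2}D^2\zeta(u)H^{-1/2}, & j>2,\\[2pt]
H^{-1/2}D^2\zeta(u)H^{-1/2}\oplus\dfrac{\zeta(u)}{h_N(u)}, & j=2.
\end{cases}
\]
Thus $Z_{\zeta,\BB}=D^2\zeta$ for $j>2$, while for $j=2$ the value of $\zeta$ counts as an additional eigenvalue.

\begin{thmintro}\label{thm:A}
Let $2\leq j\leq n-1$.
\begin{enumerate}
\item[(i)] If $\zeta\in C^2(\S^{n-1})$ and $Z_{\zeta,N}(u)$ is spectrally $k$-admissible for every $u\in\S^{n-1}$, then \eqref{eq:AF} holds for $(\zeta,N)$.
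\item[(ii)] Let $a_1\leq\cdots\leq a_{k+1}\leq b$ and $a_1+\cdots+a_k\geq0$. Then \eqref{eq:AF} holds for all pairs $(\zeta,N)$ with
\begin{equation}\label{eq:bounds}
\lambda_i(Z_{\zeta,N})\geq a_i\quad(1\leq i\leq k+1),\qquad \lambda_{\max}(Z_{\zeta,N})\leq b\qquad\text{on }\S^{n-1}
\end{equation}
if and only if $\diag(a_1,\ldots,a_{k+1},b)$ is spectrally $k$-admissible.
\end{enumerate}
\end{thmintro}

The examples behind (ii) use bodies $N$ close to a cube. For the ball, consider the conditions
\begin{equation}\label{eq:theta}
\lambda_1+\cdots+\lambda_k\geq\theta\,(\lambda_{\max}-\lambda_{k+1}),\qquad\theta\geq0 .
\end{equation}
Spectral balance is the case $\theta=1$, and spectral positivity is the case $\theta=0$. We find the exact threshold.

\begin{thmintro}\label{thm:B}
Let $2<j\leq n-2$. Inequality \eqref{eq:AF} holds for $(\zeta,\BB)$ for all $\zeta\in C^2(\S^{n-1})$ such that $D^2\zeta$ satisfies \eqref{eq:theta} everywhere if and only if
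\[
\theta\geq\frac{k-1}{k+1}.
\]
If $j=2$ and $n\geq4$, then no value of $\theta$ has this property.
\end{thmintro}

For $j=2$ the right side of \eqref{eq:theta} vanishes for $D^2\zeta$, so that balance and positivity coincide. Theorem~\ref{thm:A}(ii) concerns all bodies $N$ at once. For the single body $N=\BB$ we prove optimality within the family \eqref{eq:theta}, and we do not claim that \eqref{eq:adm} is optimal at each of its boundary points.

\subsection*{A mixed discriminant inequality}

The local ingredient of \cite{BO} is an extension of Alexandrov's inequality for the mixed discriminant $\D$ to spectrally balanced matrices. We replace it by a characterization.

\begin{thmintro}\label{thm:C}
Let $2\leq j\leq n-1$, and let $Z\in\Sym^2(\R^n)$ be spectrally $k$-positive. Then
\[
\D(A,B,\bm C,Z,I^{[k-1]})^2\geq\D(A,A,\bm C,Z,I^{[k-1]})\,\D(B,B,\bm C,Z,I^{[k-1]})
\]
for all positive semidefinite $A$, $B$, and $\bm C=(C_1,\ldots,C_{j-2})$ if and only if $Z$ is spectrally $k$-admissible.
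\end{thmintro}

The induction in the proof is the one used in \cite{BO}, which goes back to Alexandrov. The new points are an exact solution of the base case and the fact that admissibility, although it is not a convex condition, is monotone in the eigenvalues.

\subsection*{Application I: Functionals of area measures}

Let $S_j(K,\cdot)$ be the $j$-th area measure of $K$, and let
\[
\mathcal F_\zeta(K)=\frac1n\int_{\S^{n-1}}\zeta\,dS_j(K,\cdot)=\V(K^{[j]},\zeta,\BB^{[k-1]}).
\]
Colesanti, Hug, and Saor\'in-G\'omez \cite[Theorems~1.2 and~1.5]{CHS17} proved that $\mathcal F_\zeta$ is monotone if and only if $D^2\zeta$ is spectrally $k$-positive everywhere, and that this condition is necessary for a Brunn--Minkowski type inequality. They asked whether it is sufficient, as it is for $j=n-1$ \cite{CHS14}. The answer is negative in every other degree $j\geq2$.

\begin{thmintro}\label{thm:D}
\begin{enumerate}
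\item[(i)] Let $2\leq j\leq n-1$. If $Z_{\zeta,\BB}$ is spectrally $k$-admissible everywhere, then $\mathcal F_\zeta^{1/j}$ is concave on $\K^n$.
\item[(ii)] Let $2\leq j\leq n-2$ and $0\leq\theta<\frac{k-1}{k+1}$. There is $\zeta\in C^\infty(\S^{n-1})$ such that $D^2\zeta$ satisfies \eqref{eq:theta} strictly everywhere and $\mathcal F_\zeta$ is nonnegative and monotone, but not log-concave.
\end{enumerate}
\end{thmintro}

\subsection*{Application II: Mean section operators}

The mean section body $\MSO_rK$ of Goodey and Weil \cite{GW92} is the Minkowski integral of the sections of $K$ by $r$-dimensional affine subspaces, with respect to a motion invariant measure. Schuster \cite{Schuster} asked whether its intrinsic volumes $V_i$ are log-concave in $K$. This was proved in \cite[Theorem~4]{BO} for $2\leq r<n-1$. For $r=n-1$ and $n\geq4$ it is known when $i\leq3$ \cite{PS}. Brauner, Ortega-Moreno, and Schuster \cite{BOS} proved it for the even part of the operator, and hence for origin-symmetric bodies. The case $r=n-1$ corresponds to $j=2$, where spectral positivity is of no use by Theorem~\ref{thm:D}. We settle it by a separate argument.

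\begin{thmintro}\label{thm:E}
Let $n\geq4$ and $1\leq i\leq n$. For all $K,L\in\K^n$ and $t\in(0,1)$,
\[
V_i(\MSO_{n-1}((1-t)K+tL))\geq V_i(\MSO_{n-1}K)^{1-t}\,V_i(\MSO_{n-1}L)^{t}.
\]
For bodies with interior points, equality occurs precisely when $L$ is a translate of $K$.
\end{thmintro}

\subsection*{Organization of the article}

Section~\ref{sec:hyp} recalls facts about quadratic forms, and Section~\ref{sec:adm} studies admissible matrices. Theorem~\ref{thm:C} is proved in Section~\ref{sec:md}. Section~\ref{sec:mv} contains the positive parts of Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:D}, and Section~\ref{sec:sharp} contains the counterexamples. Theorem~\ref{thm:E} is proved in Section~\ref{sec:ms}.

\section{Hyperbolic quadratic forms}\label{sec:hyp}

Let $Q$ be a symmetric bilinear form on a real vector space $X$, and write $Q(x)=Q(x,x)$. We call $Q$ \emph{hyperbolic} if it takes a positive value but is not positive definite on any plane. We call it \emph{Lorentzian} if, in addition, $X$ is finite-dimensional and $Q$ is nondegenerate. The next two lemmas are standard; compare \cite[Section~2]{BO} and \cite{SvH}.

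\begin{lem}\label{lem:hyp}
Let $Q(y)>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $Q$ is hyperbolic.
\item[(b)] $Q(x)\leq0$ whenever $Q(x,y)=0$.
\item[(c)] $Q(x,y)^2\geq Q(x)Q(y)$ for all $x\in X$.
\item[(d)] $Q$ is negative semidefinite on some hyperplane.
\end{enumerate}
Let $\mathcal C$ be a convex cone that contains $y+tx$ for every $x\in X$ and all small $|t|$. Then these conditions hold if {\upshape(c)} holds for $x\in\mathcal C$, or if $Q$ is nonnegative and log-concave on $\mathcal C$.
\end{lem}

\begin{proof}
If (b) fails for $x$, then $Q$ is positive definite on the span of $x$ and $y$. So (a) implies (b), which implies (d). Since a plane meets every hyperplane nontrivially, (d) implies (a). Writing $x=x'+ty$ with $Q(x',y)=0$ gives $Q(x,y)^2-Q(x)Q(y)=-Q(x')Q(y)$, so (b) and (c) are equivalent. Finally, if $Q(x,y)=0$, then $Q(y\pm tx)=Q(y)+t^2Q(x)$. Under either hypothesis on $\mathcal C$, this is at most $Q(y)$ for small $t$.
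\end{proof}

\begin{lem}\label{lem:lor}
Let $Q$ be Lorentzian, $y\neq0$, $Q(y)\geq0$, and $Q(x,y)=0$. Then $Q(x)\leq0$. If $Q(x)=0$, then $x\in\R y$, and hence $x=0$ when $Q(y)>0$.
\end{lem}

\begin{proof}
In suitable coordinates, $Q(x)=x_0^2-|x'|^2$. Then $y_0\neq0$ and
$|x_0y_0|=|\pair{x'}{y'}|\leq|x'||y'|\leq|x'||y_0|$.
The last assertion follows from the equality case of the Cauchy--Schwarz inequality.
\end{proof}

\section{Spectrally admissible matrices}\label{sec:adm}

Fix $k\geq1$. For $(a,b)\in\R^{k+1}\times\R$, put
\[
\sigma=\sum_{i=1}^{k+1}a_i,\quad \tau=b+\sigma,\quad \beta=b-\sigma,\quad c_i=\sigma-a_i,\quad d_i=\tau-2a_i=\beta+2c_i .
\]
Then $\sum c_i=k\sigma$ and $\sum d_i=k\tau+\beta$. Suppose that $\beta>0$ and $c_i\geq0$ for all $i$. Then $\sigma\geq0$, $\tau\geq\beta$, and $d_i\geq\beta$. Substituting $a_i=(\tau-d_i)/2$ and $\sigma=(\tau-\beta)/2$, we find
\begin{equation}\label{eq:Phi}
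\sigma^2-\beta\sum_{i=1}^{k+1}\frac{a_i^2}{d_i}=\frac{\beta\tau^2}{4}\,\Phi,
\qquad\text{where}\quad
\Phi=\frac1\beta+\frac k\tau-\sum_{i=1}^{k+1}\frac1{d_i}.
\end{equation}

\begin{defi}
The pair $(a,b)$ is \emph{admissible} if all $c_i\geq0$ and either $\beta\leq0$ or $\Phi\geq0$. It is \emph{strictly admissible} if all $c_i>0$ and either $\beta\leq0$ or $\Phi>0$. A symmetric matrix of size at least $k+2$ is \emph{(strictly) admissible} if the pair $((\lambda_1,\ldots,\lambda_{k+1}),\lambda_{\max})$ is.
\end{defi}

By \eqref{eq:Phi}, this agrees with the definition in the introduction. Both notions are invariant under positive scaling. Strict admissibility is an open condition, since the left side of \eqref{eq:Phi} tends to $\sigma^2>0$ as $\beta\downarrow0$.

\begin{lem}\label{lem:suff}
Each of the following conditions implies that $Z$ is admissible:
\begin{enumerate}
\item[(i)] $Z$ is spectrally $k$-balanced;
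\item[(ii)] $\lambda_1+\cdots+\lambda_{k+1}\geq(\lambda_1^2+\cdots+\lambda_{k+1}^2)^{1/2}$, as is the case if $Z\geq0$;
\item[(iii)] $Z$ satisfies \eqref{eq:theta} with $\theta=\frac{k-1}{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case $c_i\geq c_{k+1}\geq0$, so we may assume $\beta>0$, which excludes (i). For (ii), use $\beta/d_i\leq1$ in \eqref{eq:Phi}. Since $\lambda_{\max}-\lambda_{k+1}=\beta+c_{k+1}$, condition (iii) says that $2c_{k+1}\geq(k-1)\beta$. Hence $d_i\geq k\beta$ for all $i$. By (ii) we may assume $\lambda_1<0$, so that $d_1>\tau$. Then $\sum1/d_i\leq1/\tau+1/\beta$, and $\Phi\geq0$.
\end{proof}

The main structural properties are contained in the next lemma.

\begin{lem}\label{lem:mono}
\begin{enumerate}
\item[(i)] Admissibility and strict admissibility of $(a,b)$ are preserved when the $a_i$ increase and $b$ decreases. In particular, they pass from a matrix to its principal submatrices of size at least $k+2$.
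\item[(ii)] If $Z$ is admissible and $t>0$, then $Z+tI$ is strictly admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Under all of these operations the $c_i$ do not decrease and $\beta$ does not increase. We may therefore assume that $\beta>0$ along the whole deformation.

(i) Decreasing $b$ does not increase $\beta/d_i=\beta/(\beta+2c_i)$, so it does not decrease the left side of \eqref{eq:Phi}. Next,
\[
\frac{\partial\Phi}{\partial a_r}=\Big(\frac1{\beta^2}-\frac1{d_r^2}\Big)+\Big(\sum_{i\neq r}\frac1{d_i^2}-\frac k{\tau^2}\Big).
\]
The first bracket is nonnegative because $d_r\geq\beta$. The second is nonnegative by Jensen's inequality, because $\sum_{i\neq r}d_i=k\tau+\beta-d_r\leq k\tau$. The claim about submatrices follows from Cauchy's interlacing theorem.

(ii) The $c_i$ increase by $kt$, and along $Z+tI$ we have
\[
\frac1k\frac{d\Phi}{dt}=\Big(\frac1{\beta^2}-\frac1{\tau^2}\Big)+\Big(\sum_{i=1}^{k+1}\frac1{d_i^2}-\frac{k+1}{\tau^2}\Big).
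\]
For $t>0$ we have $\sigma>0$, so the first bracket is positive. The second is nonnegative because $\sum d_i\leq(k+1)\tau$.
\end{proof}

We now explain where the condition comes from. Put $a_0=b$ and $d_0=\tau-2a_0=-\beta$. On $\R^{k+2}$, with coordinates indexed by $0,\ldots,k+1$, define
\begin{equation}\label{eq:q}
\begin{split}
q(x,y)&=\sum_{i\neq l}(\tau-a_i-a_l)\,x_iy_l\\
&=\frac12\Big(\sum x_i\Big)\Big(\sum d_iy_i\Big)+\frac12\Big(\sum d_ix_i\Big)\Big(\sum y_i\Big)-\sum d_ix_iy_i .
\end{split}
\end{equation}

\begin{prop}\label{prop:q}
Let $a_i\leq b$ and $c_i\geq0$ for $1\leq i\leq k+1$. If $(a,b)$ is strictly admissible, then $q$ is Lorentzian. If $(a,b)$ is not admissible, then $q$ is positive definite on a plane.
\end{prop}

\begin{proof}
Let $(a,b)$ be strictly admissible, and note that $d_i=c_i+(b-a_i)>0$ for $i\geq1$. We have $q(e_0)=0$ and $q(e_0,x)=\sum_{i\geq1}c_ix_i$. Consider the $k$-dimensional space
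$W=\{x: x_0=0,\ q(e_0,x)=0\}$.
For $x\in W$ and $S=\sum x_i$, we have $\sum d_ix_i=\beta S$ and $\sum a_ix_i=\sigma S$. Thus
\[
q(x)=\beta S^2-\sum_{i\geq1}d_ix_i^2
\qquad\text{and}\qquad
\sigma^2S^2\leq\sum_{i\geq1}\frac{a_i^2}{d_i}\,\sum_{i\geq1}d_ix_i^2 .
\]
It follows that $q$ is negative definite on $W$: this is clear if $\beta\leq0$, and it follows from \eqref{eq:Phi} if $\beta>0$. The $q$-orthogonal complement of $W$ is a plane. It contains the null vector $e_0$, and $q(e_0,\cdot)$ does not vanish on it. Hence this plane has signature $(+,-)$, and $q$ is Lorentzian.

Now let $\beta>0$ and $\Phi<0$. Put $X_i=a_i/d_i=\frac12(\tau/d_i-1)$ for $0\leq i\leq k+1$. Then $\sum d_iX_i=\tau$ and $\sum X_i=-1-\tau\Phi/2$, so \eqref{eq:q} gives
\[
q(X,y)=-\frac{\tau\Phi}{4}\sum_{i\geq0}d_iy_i .
\]
In particular, $q(X)=-\tau^2\Phi/4>0$. By \eqref{eq:Phi} we have $a\neq0$, so $c_r>0$ for some $r$. The vector $Y=d_re_0+\beta e_r$ satisfies $q(X,Y)=0$ and $q(Y)=2\beta c_rd_r>0$.
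\end{proof}

\section{Mixed discriminant inequalities}\label{sec:md}

\subsection{Preparations}

The mixed discriminant is the polarization of the determinant on $\Sym^2(\R^m)$. Replacing every argument $A$ by $P^{\top}AP$ multiplies it by $(\det P)^2$. It is nonnegative on positive semidefinite matrices, and positive if one of them is nonzero and the others are positive definite. Let $A^{\langle J\rangle}$ be obtained from $A$ by deleting the rows and columns with index in $J$. Then
\begin{equation}\label{eq:minor}
\D(A_1,\ldots,A_{m-1},e_i\otimes e_i)=\frac1m\D(A_1^{\langle i\rangle},\ldots,A_{m-1}^{\langle i\rangle});
\end{equation}
see \cite[Lemma~2.6]{SvH}. For $Z=\diag(\lambda_1,\ldots,\lambda_m)$ and $r=m-k\geq1$, repeated use of \eqref{eq:minor} gives, as in \cite[Lemma~4.2]{BO},
\begin{equation}\label{eq:expand}
\D(A_1,\ldots,A_r,Z,I^{[k-1]})=\frac{r!\,(k-1)!}{m!}\sum_{|J|=k}\Big(\sum_{i\in J}\lambda_i\Big)\D(A_1^{\langle J\rangle},\ldots,A_r^{\langle J\rangle}).
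\end{equation}
This is nonnegative if $Z$ is spectrally $k$-positive and all $A_i\geq0$. It is positive if, moreover, all the sums $\sum_{i\in J}\lambda_i$ are positive, $A_1\neq0$, and $A_2,\ldots,A_r$ are positive definite.

\subsection{Proof of Theorem~\ref{thm:C}}

We begin with a strict version.

\begin{thm}\label{thm:strict}
Let $m\geq k+2$, let $Z\in\Sym^2(\R^m)$ be strictly admissible, and let $\bm C=(C_1,\ldots,C_{m-k-2})$ be positive definite. Then $Q=\D(\cdot,\cdot,\bm C,Z,I^{[k-1]})$ is Lorentzian on $\Sym^2(\R^m)$.
\end{thm}

\begin{proof}
We use induction on $m$. For $m=k+2$, take $Z=\diag(a_0,\ldots,a_{k+1})$ with $a_0$ maximal. By \eqref{eq:expand}, $Q(A)$ is a positive multiple of
\[
q\big((A_{ii})_i\big)-\sum_{i\neq l}(\tau-a_i-a_l)A_{il}^2 .
\]
The coefficients $\tau-a_i-a_l$ are sums of $k$ eigenvalues and hence positive. So Proposition~\ref{prop:q} gives the claim.

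Let $m>k+2$, and choose orthonormal coordinates with $C_1=\diag(\gamma_1,\ldots,\gamma_m)$. By Lemma~\ref{lem:mono}(i) and induction, the forms
\[
Q_i=\D(\cdot,\cdot,C_2^{\langle i\rangle},\ldots,C_{m-k-2}^{\langle i\rangle},Z^{\langle i\rangle},I^{[k-1]})
\]
are Lorentzian, and $Q_i(C_1^{\langle i\rangle})>0$ by \eqref{eq:expand}. Suppose that $Q(A,\cdot)=0$. By \eqref{eq:minor},
\[
Q_i(A^{\langle i\rangle},C_1^{\langle i\rangle})=m\,Q(A,e_i\otimes e_i)=0
\qquad\text{and}\qquad
\sum_i\gamma_iQ_i(A^{\langle i\rangle})=m\,Q(A)=0 .
\]
Lemma~\ref{lem:lor} forces $A^{\langle i\rangle}=0$ for all $i$, so $A=0$. Thus $Q$ is nondegenerate.

By Lemma~\ref{lem:mono}(ii), the same argument applies to $(1-t)Z+tI$ for every $t\in[0,1]$. The signature is therefore independent of $t$. At $t=1$ the form is hyperbolic by Alexandrov's mixed discriminant inequality \cite{Alexandrov}, which is the inequality of Theorem~\ref{thm:C} with $Z=I$.
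\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $Z$ is admissible, add $\varepsilon I$ to $Z$, to $B$, and to each $C_i$. Apply Theorem~\ref{thm:strict} and Lemma~\ref{lem:hyp}, and let $\varepsilon\to0$.

If $Z=\diag(\lambda_1,\ldots,\lambda_n)$ is not admissible, let $\bm C$ consist of the matrices $e_i\otimes e_i$ with $k+2\leq i\leq n-1$. On diagonal matrices supported on the remaining indices, $\D(\cdot,\cdot,\bm C,Z,I^{[k-1]})$ is a positive multiple of $q$. This form is positive at $(1,\ldots,1)$, and it is not hyperbolic by Proposition~\ref{prop:q}. By Lemma~\ref{lem:hyp}, the inequality fails for some nonnegative diagonal $A$ and $B$.
\end{proof}

\section{Mixed volume inequalities}\label{sec:mv}

\subsection{Preparations}

Let $\omega$ denote spherical Lebesgue measure. For $f_1,\ldots,f_n\in C^2(\S^{n-1})$,
\begin{equation}\label{eq:V}
\V(f_1,\ldots,f_n)=\frac1n\int_{\S^{n-1}}f_1\,\D(D^2f_2,\ldots,D^2f_n)\,d\omega ,
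\end{equation}
and this expression is symmetric in the $f_i$. The quantity $\V(K_1,\ldots,K_{n-1},\zeta)$ is the integral of $\zeta/n$ against a mixed area measure, so it is jointly continuous under uniform convergence of $\zeta$ and the $h_{K_i}$.

Write $H=D^2h_N$. If $H^{-1/2}D^2\zeta H^{-1/2}$ is spectrally $k$-positive everywhere, then \eqref{eq:expand} and \eqref{eq:V}, after a translation making $h_{K_1}\geq0$, give
\begin{equation}\label{eq:pos}
\V(K_1,\ldots,K_j,\zeta,N^{[k-1]})\geq0\qquad\text{for all }K_1,\ldots,K_j\in\K^n.
\end{equation}

For $j=2$ we need a symmetric form of \eqref{eq:V}. Put
\[
\hat f(u)=D^2f(u)+f(u)\,u\otimes u\in\Sym^2(\R^n).
\]
Then $\det\hat f=f\det D^2f$. Polarizing $\V(f,\ldots,f)=\frac1n\int\det\hat f\,d\omega$, we obtain
\begin{equation}\label{eq:Vhat}
\V(f_1,\ldots,f_n)=\frac1n\int_{\S^{n-1}}\D(\hat f_1,\ldots,\hat f_n)\,d\omega .
\end{equation}
Note that $Z_{\zeta,N}=\hat h_N^{-1/2}\,\hat\zeta\,\hat h_N^{-1/2}$ when $j=2$.

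\subsection{Proof of Theorem~\ref{thm:A}(i)}

We use the continuity method of Hilbert and Alexandrov. Replacing $\zeta$ by $\zeta+\varepsilon h_N$ adds $\varepsilon I$ to $Z_{\zeta,N}$. By Lemma~\ref{lem:mono}(ii), openness, and approximation, we may therefore assume that $Z_{\zeta,N}$ is strictly admissible everywhere, that $\zeta$ is smooth, and that all bodies are of class $C^\infty_+$ with the origin in their interiors.

For $t\in[0,1]$, let $\zeta_t=(1-t)\zeta+th_N$. Then $Z_{\zeta_t,N}$ is strictly admissible as well. Define
\[
\mathscr L_tf=\frac1n\D(D^2f,D^2h_{M_1},\ldots,D^2h_{M_{j-2}},D^2\zeta_t,H^{[k-1]}),
\]
so that
\[
Q_t(f,g):=\V(f,g,\bm M,\zeta_t,N^{[k-1]})=\int_{\S^{n-1}}f\,\mathscr L_tg\,d\omega .
\]
The operator $\mathscr L_t$ is symmetric, and it is uniformly elliptic by the remark after \eqref{eq:expand}. We claim that its kernel consists exactly of the linear functions. These clearly lie in the kernel. Conversely, let $\mathscr L_tf=0$. Then $f$ is smooth and $Q_t(f)=0$.

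Suppose first that $j>2$. By Theorem~\ref{thm:strict}, applied after a congruence by $H^{-1/2}$, the form
\[
P_u=\D(\cdot,\cdot,D^2h_{M_2},\ldots,D^2h_{M_{j-2}},D^2\zeta_t,H^{[k-1]})
\]
is Lorentzian on $\Sym^2(u^\perp)$. We have $P_u(D^2h_{M_1})>0$ and $P_u(D^2f,D^2h_{M_1})=0$. By Lemma~\ref{lem:lor}, $P_u(D^2f)\leq0$, with equality only if $D^2f(u)=0$. On the other hand, the symmetry of \eqref{eq:V} gives
\[
\frac1n\int_{\S^{n-1}}h_{M_1}P_u(D^2f)\,d\omega=Q_t(f)=0 .
\]
Hence $D^2f\equiv0$, and $f$ is linear.

Suppose next that $j=2$. Now $P_u=\D(\cdot,\cdot,\hat\zeta_t,\hat h_N^{[k-1]})$ is Lorentzian on $\Sym^2(\R^n)$. By \eqref{eq:minor},
\[
P_u(u\otimes u)=0\qquad\text{and}\qquad P_u(\hat f,u\otimes u)=\mathscr L_tf(u)=0 .
\]
Lemma~\ref{lem:lor} shows that $P_u(\hat f)\leq0$, with equality only if $\hat f(u)$ is a multiple of $u\otimes u$, that is, if $D^2f(u)=0$. By \eqref{eq:Vhat}, the integral of $P_u(\hat f)$ is $nQ_t(f)=0$. Again $f$ is linear, and the claim is proved.

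By elliptic theory, $\mathscr L_t$ has discrete spectrum $\nu_1(t)\geq\nu_2(t)\geq\cdots\to-\infty$ in $L^2(\omega)$. Each $\nu_i$ is continuous in $t$ by the min-max principle. Exactly $n$ eigenvalues vanish for every $t$, so the number of positive eigenvalues is constant. At $t=1$ it equals one, by the classical Alexandrov--Fenchel inequality and Lemma~\ref{lem:hyp}. Thus $Q_0$ is hyperbolic. Since $Q_0(h_L)=\int h_L\mathscr L_0h_L\,d\omega>0$, Lemma~\ref{lem:hyp} yields \eqref{eq:AF}.\qed

\subsection{Consequences}

The sufficiency in Theorem~\ref{thm:A}(ii) follows from part (i) and Lemma~\ref{lem:mono}(i). The sufficiency in Theorem~\ref{thm:B} follows from part (i) and Lemma~\ref{lem:suff}(iii).

\begin{proof}[Proof of Theorem~\ref{thm:D}{\upshape(i)}]
By the approximation above, we may assume that the numbers $v_i=\V(K^{[j-i]},L^{[i]},\zeta,\BB^{[k-1]})$ are positive. By \eqref{eq:AF}, $v_i^2\geq v_{i-1}v_{i+1}$, so $v_i\geq v_0^{1-i/j}v_j^{i/j}$. Therefore
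\[
\mathcal F_\zeta((1-t)K+tL)=\sum_{i=0}^j\binom ji(1-t)^{j-i}t^iv_i\geq\big((1-t)v_0^{1/j}+tv_j^{1/j}\big)^j.\qedhere
\]
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{Preparations}

Both constructions use the following criterion.

\begin{lem}\label{lem:crit}
Assume \eqref{eq:pos}, and let $M_1,\ldots,M_{j-2}$ be segments. Suppose that the form $Q=\V(\cdot,\cdot,\bm M,\zeta,N^{[k-1]})$ is positive definite on a plane of differences of support functions. Then \eqref{eq:AF} does not hold, and $\mathcal F(K)=\V(K^{[j]},\zeta,N^{[k-1]})$ is not log-concave.
\end{lem}

\begin{proof}
The plane lies in the span of finitely many support functions. On the cone they generate, $Q$ is nonnegative, and it is positive at some interior point. By Lemma~\ref{lem:hyp}, \eqref{eq:AF} fails and $Q$ is not log-concave on this cone. A mixed volume with a repeated segment vanishes, so
\[
\lim_{r\to\infty}r^{2-j}\mathcal F\big(K+r(M_1+\cdots+M_{j-2})\big)=\frac{j!}2\,Q(h_K).
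\]
Hence log-concavity of $\mathcal F$ would imply that of $Q$.
\end{proof}

For a zonal function $f(u)=g(z)$, where $z=\pair uv$ and $v$ is a unit vector, direct differentiation gives
\begin{equation}\label{eq:zonal}
D^2f(u)=(g-zg')\,I+g''\,(v-zu)\otimes(v-zu).
\end{equation}
So $D^2f(u)$ has the eigenvalue $\alpha=g-zg'$ on $\{u,v\}^\perp$ and the eigenvalue $\tilde\alpha=\alpha+(1-z^2)g''$ along the meridian.

\subsection{Proof of Theorem~\ref{thm:A}(ii)}

Suppose that $(a,b)$ is not admissible. Then $b>\sigma\geq a_{k+1}$. Put $a_i=b$ for $k+2\leq i\leq n$. For $\delta>0$ and $0<\varepsilon<1$, define
\[
\phi_i(u)=\sqrt{u_i^2+\varepsilon^2},\qquad h_N=\delta+\sum_{i=1}^n\phi_i,\qquad \zeta=b\delta+\sum_{i=1}^na_i\phi_i .
\]
Let $F_i=D^2\phi_i(u)$ if $j>2$, and $F_i=\hat\phi_i(u)$ if $j=2$. With $w_i=e_i-u_iu$, formula \eqref{eq:zonal} reads
\[
D^2\phi_i=\frac{\varepsilon^2}{\phi_i}I+\frac{\varepsilon^2}{\phi_i^3}\,w_i\otimes w_i .
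\]
In particular, $F_i\geq0$ and $N$ is of class $C^\infty_+$. We have $\varepsilon^2/\phi_i\leq\varepsilon$, and at least one of $\phi_i$ and $\varepsilon^2/\phi_i^3$ is at most $\sqrt\varepsilon$. Hence, in both cases, $F_i\leq2\sqrt\varepsilon\,I$ as a quadratic form on a subspace of codimension at most one.

The eigenvalues of $Z_{\zeta,N}(u)$ are those of $A=b\delta I+\sum a_lF_l$ relative to $G=\delta I+\sum F_l$. Clearly $A\leq bG$. For $i\leq k+1$, on a subspace of codimension at most $i-1$,
\[
A-a_iG\geq\delta(b-a_i)I-\sum_{l<i}(a_i-a_l)F_l\geq\big(\delta(b-a_{k+1})-2k\sqrt\varepsilon\,(b-a_1)\big)I .
\]
If $\varepsilon$ is small in terms of $\delta$, the right side is nonnegative. The Courant--Fischer theorem then gives \eqref{eq:bounds}, and therefore \eqref{eq:pos}.

As $\delta,\varepsilon\to0$, we have $h_N\to\sum|u_i|$ and $\zeta\to\sum a_i|u_i|$ uniformly. For the functions $f_x=\sum x_i|u_i|$, the formula for the volume of a box gives
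\[
\V(f_{x^1},\ldots,f_{x^n})=2^n\,\D(\diag x^1,\ldots,\diag x^n).
\]
Let $\bm M$ consist of the segments $[-e_i,e_i]$ with $k+3\leq i\leq n$. On the span of $|u_1|,\ldots,|u_{k+2}|$, the form $\V(\cdot,\cdot,\bm M,\zeta,N^{[k-1]})$ then converges to a positive multiple of $q$. By Proposition~\ref{prop:q}, it is positive definite on a plane for small $\delta$ and $\varepsilon$. Lemma~\ref{lem:crit} completes the proof.\qed

\subsection{Proof of Theorems~\ref{thm:B} and~\ref{thm:D}(ii)}

Let $j\geq2$, $k\geq2$, and $0\leq\theta<\frac{k-1}{k+1}$. We construct a smooth $\zeta$ that satisfies \eqref{eq:theta} strictly and to which Lemma~\ref{lem:crit} applies with $N=\BB$. Monotonicity of $\mathcal F_\zeta$ then follows from \cite[Theorem~1.2]{CHS17}. Since \eqref{eq:theta} does not depend on $\theta$ when $j=2$, this proves all remaining assertions. Fix a number $p$ with
\[
p>k+1\qquad\text{and}\qquad\theta p\leq k-1 .
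\]

\smallskip\noindent\emph{Step 1: Zonal building blocks.}
For $r\in\R$ and $\delta>0$, write
\[
s=\sqrt{1-z^2},\qquad\rho=s^2+\delta^2,\qquad w=s^2/\rho\in[0,1).
\]
Let $g\in C^\infty[-1,1]$ be the even function with $g(0)=(1+\delta^2)^{r/2}$ and $g''=r\rho^{r/2-1}$. Then $g-zg'=\rho^{r/2}$, as one sees by differentiating. Put $\psi^v_{r,\delta}(u)=g(\pair uv)$. In every dimension, its Hessian eigenvalues are
\begin{equation}\label{eq:psi}
\alpha=\rho^{r/2},\qquad\tilde\alpha=\rho^{r/2}(1+rw).
\end{equation}
For $r\geq0$ it is therefore a support function.

Let $F\subset E\subseteq\R^n$ be the spans of the first $k+1$ and the first $k+2$ coordinate vectors, and put $v=e_1$ and $e=e_{k+2}$. We write $\V_E$ and $\V_F$ for mixed volumes in these spaces, with $\BB$ denoting the respective unit ball. For zonal functions on the unit sphere of $F$ with axis $v$,
\begin{equation}\label{eq:rev}
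\V_F(f_1,\ldots,f_{k+1})=\frac{\kappa_k}{k+1}\int_{-1}^1\sum_{i}\tilde\alpha_i\prod_{l\neq i}\alpha_l\;s^k\,dz ,
\end{equation}
where $\kappa_k$ is the volume of the $k$-dimensional unit ball. Indeed, on a smooth body of revolution, the boundary point with normal $u$ has distance $s\alpha$ from the axis. Its height $z\alpha+g'$ has derivative $\tilde\alpha$. So the volume is $\kappa_k\int(s\alpha)^k\tilde\alpha\,dz$, and \eqref{eq:rev} follows by polarization.

\smallskip\noindent\emph{Step 2: A test function.}
Let $P\subset e^\perp$ be the body whose support function on $\S^{n-1}\cap e^\perp$ is $\psi^v_{p,\delta}$. Its projection $P'$ onto $E$ lies in $F$ and has support function $\psi^v_{p,\delta}$ there. We claim that for small $\delta$ there is a smooth function $f$ on the unit sphere of $F$ with
\begin{equation}\label{eq:test}
\V_F(f,\BB^{[k]})=0\qquad\text{and}\qquad\V_F(f,f,P',\BB^{[k-2]})>0 .
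\end{equation}
For $f_0=\psi^v_{-k-1,\delta}$, formulas \eqref{eq:psi} and \eqref{eq:rev} give
\begin{align*}
\V_F(f_0,\BB^{[k]})&=\kappa_k\int_{-1}^1(1-w)\,\rho^{-\frac{k+1}2}s^k\,dz,\\
\V_F(f_0,f_0,P',\BB^{[k-2]})&=\frac{\kappa_k}{k+1}\int_{-1}^1\big[(k+1)(1-w)+(p-k-1)w\big]\rho^{\frac p2-k-1}s^k\,dz .
\end{align*}
Let $\delta\to0$. The first integrand is at most $1/s$ and tends to zero on $(-1,1)$, so the first integral tends to zero. The second has a positive lower limit by Fatou's lemma, since $p>k+1$. Moreover, $\V_F(f_0,P',\BB^{[k-1]})$ and $\V_F(P',\BB^{[k]})$ stay bounded, because their integrands in \eqref{eq:rev} are $O(\rho^{(p-k-1)/2})$ and $O(\rho^{p/2})$. Hence
\[
f=f_0-\V_F(f_0,\BB^{[k]})/\kappa_{k+1}
\]
satisfies \eqref{eq:test} for small $\delta$. We fix such a $\delta$.

\smallskip\noindent\emph{Step 3: The function $\zeta$.}
For $R,\varepsilon>0$, put $\psi=\psi^e_{-k,\varepsilon}$ and
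\[
\zeta=R\psi+h_P\qquad\text{on }\S^{n-1}.
\]
From now on, $z,s,\rho,w,\alpha,\tilde\alpha$ refer to $\psi$. Write $u=ze+sy$, where $y\in e^\perp$ is a unit vector and $s>0$. The Hessian $D^2h_P(u)$ vanishes along the meridian through $e$. On $\{e,y\}^\perp$ it is $s^{-1}$ times the Hessian of $\psi^v_{p,\delta}$ at $y$. By \eqref{eq:psi}, the latter has an eigenvalue $l>0$ of multiplicity $n-3$ and one further eigenvalue $\tilde l\in[l,(1+p)l]$. Also $-(k-1)\alpha\leq\tilde\alpha\leq\alpha$. The eigenvalues of $D^2\zeta(u)$ are thus
\[
\lambda_1=R\tilde\alpha,\qquad\lambda_2=\cdots=\lambda_{n-2}=R\alpha+l/s,\qquad\lambda_{n-1}=R\alpha+\tilde l/s .
\]
Since $k\leq n-2$, we obtain
\[
\lambda_1+\cdots+\lambda_k\geq(k-1)\,l/s\geq\theta p\,l/s\geq\theta(\lambda_{\max}-\lambda_{k+1}).
\]
So \eqref{eq:theta} holds away from $\pm e$.

\smallskip\noindent\emph{Step 4: Two positive directions.}
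Let $\bm M$ consist of the segments $[0,e_i]$ with $k+3\leq i\leq n$. By the projection formula for mixed volumes \cite[Theorem~5.3.1]{Schneider}, the form $\V(\cdot,\cdot,\bm M,\zeta,\BB^{[k-1]})$, restricted to bodies in $E$, is a positive multiple of
\[
Q=\V_E(\cdot,\cdot,R\psi+h_{P'},\BB^{[k-1]}).
\]
We regard smooth functions $f_1,f_2$ on the unit sphere of $F$ as differences of support functions of bodies in $F\subset E$, so that $f_i(ze+sy)=sf_i(y)$. Let $\iota=h_{[0,e]}$. Then $Q(\iota)=0$, and the projection formula gives
\begin{equation}\label{eq:G1}
(k+2)\,Q(\iota,f_1)=R\,(1+\varepsilon^2)^{-k/2}\,\V_F(f_1,\BB^{[k]})+\V_F(f_1,P',\BB^{[k-1]}).
\end{equation}
The third intrinsic volume does not depend on the ambient space. By polarization, there is a constant $c>0$ with
\begin{equation}\label{eq:G2}
\V_E(f_1,f_2,P',\BB^{[k-1]})=c\,\V_F(f_1,f_2,P',\BB^{[k-2]}).
\end{equation}

The $f_i$ are Lipschitz on the sphere of $E$ and have Hessians of size $O(1/s)$. They thus lie in $W^{2,1}$, and by mollification \eqref{eq:V} applies to $\V_E(f_1,f_2,\psi,\BB^{[k-1]})$. By \eqref{eq:expand},
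\[
\D(D^2f_2(u),D^2\psi(u),I^{[k-1]})=\frac{\tr D^2f_2(y)}{k(k+1)\,s}\,\big(\tilde\alpha+(k-1)\alpha\big).
\]
Since $d\omega=s^{k-1}dz\,dy$ and $\tilde\alpha+(k-1)\alpha=k(1-w)\rho^{-k/2}$, dominated convergence gives
\begin{equation}\label{eq:G3}
|\V_E(f_1,f_2,\psi,\BB^{[k-1]})|\leq C\int_{-1}^1(1-w)\rho^{-k/2}s^{k-1}\,dz\longrightarrow0\qquad(\varepsilon\to0).
\end{equation}

Consider the Gram matrix of $Q$ on $\iota/R$, the support function of the unit ball of $F$, and $f$. Let first $\varepsilon\to0$ and then $R\to\infty$. By \eqref{eq:test}--\eqref{eq:G3}, this matrix converges to one of the form
\[
\begin{pmatrix}0&\mu&0\\ \mu&*&*\\0&*&\nu\end{pmatrix}
\qquad\text{with }\mu,\nu>0 .
\]
The limit has negative determinant and a positive diagonal entry, so its signature is $(+,+,-)$. Hence $Q$ is positive definite on a plane for suitable $R$ and $\varepsilon$.

\smallskip\noindent\emph{Step 5: Smoothing.}
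Condition \eqref{eq:theta} can be written as
\[
(1-\theta)(\lambda_1+\cdots+\lambda_k)+\theta(\lambda_1+\cdots+\lambda_{k+1})-\theta\lambda_{\max}\geq0 .
\]
The left side is concave, so \eqref{eq:theta} defines a closed convex cone that is invariant under orthogonal conjugation. As in Step~4, $\zeta\in W^{2,1}(\S^{n-1})$. Average the rotations of $\zeta$ against a smooth probability density on $\mathrm{SO}(n)$ concentrated near the identity. The result is smooth, is uniformly close to $\zeta$, and satisfies \eqref{eq:theta} everywhere. Adding a small positive constant makes \eqref{eq:theta} strict. Positive definiteness on a fixed plane persists under small uniform perturbations of $\zeta$, so Lemma~\ref{lem:crit} applies.\qed

\section{Mean section operators}\label{sec:ms}

Let $n\geq4$ and $\MSO=\MSO_{n-1}$. Following an idea that \cite{BOS} used in the even case, we look for a hyperplane on which a whole family of forms is negative semidefinite. Here we obtain this up to error terms that depend linearly on the parameter of the family. They disappear on integration against an area measure.

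\subsection{Berg's function}

Let $g=g_{n-1}\in C^\infty(-1,1)$ be Berg's function \cite{Berg}, normalized as in \cite{BO}, and put $g^e(u)=g(\pair eu)$. Goodey and Weil \cite{GW92,GW14} proved that, for $K$ with interior points and up to a translation of $\MSO K$,
\begin{equation}\label{eq:GW}
h_{\MSO K}(e)=c_n\int_{\S^{n-1}}g^e\,dS_2(K,\cdot),\qquad c_n>0 .
\end{equation}
We need the following facts from \cite[Section~6.1]{BO}. With $\gamma=(n-2)/\kappa_{n-1}$ and $\alpha=g-zg'$,
\begin{equation}\label{eq:Berg}
(1-z^2)g''+(n-2)\alpha=-\gamma z,\qquad(1-z^2)^{\frac{n-2}2}\alpha=\gamma\int_{-1}^zx^2(1-x^2)^{\frac{n-4}2}\,dx .
\end{equation}
Moreover, $g^e\in W^{2,1}(\S^{n-1})$. For continuous $f$, the function $\zeta=\int f(e)\,g^e\,d\omega(e)$ is of class $C^2$, and $D^2\zeta=\int f(e)\,D^2g^e\,d\omega(e)$.

Write $u=e\cos\vartheta+y\sin\vartheta$ with $y\in\S^{n-1}\cap e^\perp$. Let $\xi=\partial u/\partial\vartheta$ and
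\[
W(\vartheta)=\int_\vartheta^\pi\sin^{n-1}x\,dx .
\]
By \eqref{eq:Berg}, the function $-(1-z^2)^{n/2}g''$ vanishes at $z=-1$ and has derivative $\gamma(1-z^2)^{(n-2)/2}$. It therefore equals $\gamma W(\vartheta)$, where $z=\cos\vartheta$. Together with \eqref{eq:zonal} and \eqref{eq:Berg}, this gives
\begin{equation}\label{eq:T}
(\tr D^2g^e)\,I-D^2g^e=-\gamma\pair eu\,I+\gamma\,\frac{W(\vartheta)}{\sin^{n-2}\vartheta}\,\xi\otimes\xi .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:E}}

The key step is the following proposition.

\begin{prop}\label{prop:ms}
Let $f\in C(\S^{n-1})$ be nonnegative with $\int f(e)\,e\,d\omega(e)=0$, and let $\zeta=\int f(e)\,g^e\,d\omega(e)$. Then $Q=\V(\cdot,\cdot,\zeta,\BB^{[n-3]})$ is nonnegative on pairs of support functions, and $Q(\phi)\leq0$ for all $\phi\in C^\infty(\S^{n-1})$ with $\int\phi\,d\omega=0$.
\end{prop}

\begin{proof}
Let $T=(\tr D^2\zeta)I-D^2\zeta$. By \eqref{eq:V} and \eqref{eq:expand}, $Q(\phi_1,\phi_2)$ is a positive multiple of $\int\phi_1\tr(TD^2\phi_2)\,d\omega$. The first term on the right of \eqref{eq:T} integrates to zero against $f$. Hence $T\geq0$, which gives the first assertion. Moreover, $\pair{D^2\phi\,\xi}{\xi}=\phi''+\phi$, where primes now denote derivatives in $\vartheta$, and $d\omega=\sin^{n-2}\vartheta\,d\vartheta\,dy$. By Fubini's theorem, $Q(\phi)$ is a positive multiple of $\int f(e)J(e)\,d\omega(e)$, where
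\[
J(e)=\int_{\S^{n-1}\cap e^\perp}\int_0^\pi W\phi\,(\phi''+\phi)\,d\vartheta\,dy .
\]
We will bound $J$ from above by a linear function of $e$.

For smooth functions on $[0,\pi]$, define
\[
\mathcal B(\phi_1,\phi_2)=\int_0^\pi\Big(W\,(\phi_1\phi_2-\phi_1'\phi_2')+\phi_1\phi_2\cos\vartheta\,\sin^{n-2}\vartheta\Big)\,d\vartheta .
\]
Integrating by parts twice, with $W'=-\sin^{n-1}\vartheta$, we get
\[
\int_0^\pi W\phi\,(\phi''+\phi)\,d\vartheta=\mathcal B(\phi,\phi)-\frac{n+1}2\int_0^\pi\phi^2\cos\vartheta\,\sin^{n-2}\vartheta\,d\vartheta-W(0)\phi(0)\phi'(0).
\]
The last term is odd in $y$ and so does not contribute to $J$. Since $\phi\cos\vartheta+\phi'\sin\vartheta=(\phi\sin\vartheta)'$, another integration by parts gives
\[
\mathcal B(\cos,\phi)=\int_0^\pi\phi\,\sin^{n-2}\vartheta\,d\vartheta,\qquad\text{and in particular}\quad\mathcal B(\cos,\cos)=0 .
\]
Put $\chi=\phi-\phi(0)\cos\vartheta$. The integrand of $\mathcal B(\chi,\chi)$ equals
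\[
-(W\chi^2\cot\vartheta)'-W\,(\chi'-\chi\cot\vartheta)^2 .
\]
The function $W\chi^2\cot\vartheta$ vanishes at both endpoints, because $\chi(0)=0$ and $W=O((\pi-\vartheta)^n)$. Hence $\mathcal B(\chi,\chi)\leq0$, and
\[
\mathcal B(\phi,\phi)=\mathcal B(\chi,\chi)+2\phi(0)\,\mathcal B(\cos,\phi)\leq2\phi(0)\int_0^\pi\phi\,\sin^{n-2}\vartheta\,d\vartheta .
\]
On every meridian, $\phi(0)$ is the value of $\phi$ at $e$. Integration over $y$ therefore yields
\[
J(e)\leq2\phi(e)\int_{\S^{n-1}}\phi\,d\omega-\frac{n+1}2\int_{\S^{n-1}}\pair eu\,\phi(u)^2\,d\omega(u).
\]
If $\int\phi\,d\omega=0$, the right side is linear in $e$, and so $\int fJ\,d\omega\leq0$.
\end{proof}

The rest of the argument is Lutwak's \cite{Lutwak}, in the form used in \cite{BO}.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $C$ be of class $C^2_+$, let $f$ be the density of $S_{i-1}(C,\cdot)$, and define $Q$ as in Proposition~\ref{prop:ms}. For $K$ of class $C^\infty_+$, formula \eqref{eq:GW} and Fubini's theorem give
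\[
\mathcal G(K):=\V(\MSO K,C^{[i-1]},\BB^{[n-i]})=c_n\,Q(h_K).
\]
By Proposition~\ref{prop:ms} and Lemma~\ref{lem:hyp}, $Q(h_K,h_L)\geq\sqrt{Q(h_K)Q(h_L)}$. So $\mathcal G^{1/2}$ is concave, and $\mathcal G$ is log-concave. By continuity, this is true on all of $\K^n$ and for every $C\in\K^n$.

Let $K$ and $L$ have interior points; the general inequality follows by continuity. Their mean section bodies have interior points too. Put $K_t=(1-t)K+tL$ and $C=\MSO K_t$, and write $U(A)=\V(A^{[i]},\BB^{[n-i]})$, which is a positive multiple of $V_i(A)$. The generalized Minkowski inequality states that
\[
\V(A,C^{[i-1]},\BB^{[n-i]})^i\geq U(A)\,U(C)^{i-1}.
\]
For $i\geq2$ and bodies with interior points, equality holds only if $A$ and $C$ are homothetic \cite[Section~7.6]{Schneider}. Hence
\[
U(C)^i=\mathcal G(K_t)^i\geq\mathcal G(K)^{i(1-t)}\,\mathcal G(L)^{it}\geq U(\MSO K)^{1-t}\,U(\MSO L)^t\,U(C)^{i-1},
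\]
which is the desired inequality.

Translating $K$ only translates $\MSO K$, so translates give equality. Conversely, if equality holds for some $i\geq2$, then $\MSO K$, $\MSO L$, and $\MSO K_t$ are homothetic. Equality then also holds for $i=1$. By Crofton's formula, $V_1(\MSO A)$ is a positive multiple of $V_2(A)$. So equality for $i=1$ means that $V_2(K_t)=V_2(K)^{1-t}V_2(L)^t$, which forces $K$ and $L$ to be translates \cite[Section~7.6]{Schneider}.
\end{proof}

\end{document}
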